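\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\one}{\mathbf{1}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A short proof of the Li--Ruan theorem on property F and weak integrality}
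\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ruan showed that a pivotal braided fusion category with property F is weakly integral whenever the nonzero transparent objects of its adjoint subcategory have positive dimension. We give a short proof that stays inside the given category and treats degenerate and nondegenerate braidings at once. A double sum of $S$-matrix entries replaces the passage to the Drinfeld center, and an inequality coming from the parallelogram law replaces the analysis of extremal traces on braid algebras.
\end{abstract}
\maketitle

\section{Introduction}
Each object $X$ of a braided fusion category $\CC$ comes with a sequence of braid group representations
\[
\rho_n^X:B_n\longrightarrow\Aut_{\CC}(X^{\otimes n}),
\]
which underlie quantum link invariants and computation with anyons \cite{Tur94,RW18}. One says that $X$ has \emph{property F} when all of them have finite image, and that $\CC$ has property F when all its objects do. According to a conjecture of \cite{RSW09,NR11}, the categories with property F are exactly the \emph{weakly integral} ones, meaning those with $\FPdim(\CC)\in\BZ$.

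Property F is known to hold for group-theoretical \cite{ERW08} and, more generally, weakly group-theoretical braided categories \cite{GN21}. For the opposite implication, the evidence came for a long time from quantum group examples \cite{NR11,Rowell2010}. Li and Ruan recently obtained the following general result \cite[Thm.~1.1]{LR26}. It was proved independently by Asher, Berean-Dutcher, C\'ordova, Parra-Martinez and Tuddenham \cite[Thm.~5.3]{ABCPT26}.

\begin{Thm}\label{thm:main}
Let $\CC$ be a braided fusion category over $\BC$ with a pivotal structure whose left dimension $d$ satisfies
\begin{equation}\label{eq:positive}
d(X)>0\qquad\text{for all nonzero }X\in\CC'\cap\CC_{\ad}.
\end{equation}
If every simple object of $\CC$ has property F, then $\FPdim(Y)^2\in\BZ$ for every simple $Y$. In particular, if $\CC$ has property F, it is weakly integral.
\end{Thm}

In \eqref{eq:positive}, $\CC'$ denotes the M\"uger center and $\CC_{\ad}$ the adjoint subcategory. Modular and pseudounitary categories satisfy the hypothesis, and by \cite[Thm.~5.4]{LR26} it would always hold if all braided fusion categories were known to be pivotal.

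The two existing proofs follow the same plan. Finiteness of the braid images gives a bound on categorical traces. If $\CC$ is nondegenerate, the simple object that represents the character $\FPdim$ attains this bound. The equality case, studied block by block in the algebra spanned by the braids, forces $\CC$ to be pseudounitary, and Galois conjugation then gives weak integrality. In \cite{ABCPT26} the equality case is shortened to a computation on three strands. To reach degenerate categories, both papers move to the Drinfeld center $\ZZ(\CC)$. This uses the nondegeneracy of $\ZZ(\CC)$ and its dimension formulas, the description of the image of $\CC\boxtimes\CC^{\mathrm{rev}}$ as a centralizer, the transfer of property F to that image, Deligne's theorem, and the extension of a pivotal structure by means of the universal grading. The proof in \cite{LR26} also passes to the sphericalization.

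We keep the overall plan, the trace bound (reproved in Lemma~\ref{lem:bound}) and the use of Galois conjugation, all of which are due to these authors. The rest is replaced by two short steps. Write $\lambda_X(Y)=S_{X,Y}/d(X)$ for the character attached to a simple object $X$.
\begin{itemize}
\item Evaluating the trace bound on an explicit combination of four pure braids shows that a simple object $X$ with property F satisfies
\[
|d(X)|\FPdim(X)\ \geq\ |\lambda_X(X)|^2-2\sqrt{\FPdim(X)^4-|\lambda_X(X)|^4}
\]
(Proposition~\ref{prop:inequality}). No decomposition of the braid algebra is needed, and the phases of the dimensions play no role.
\item Summing the entries of the $S$-matrix in two orders shows that \eqref{eq:positive} produces a simple object $P$ of $\CC$ itself with $|\lambda_P(Y)|=\FPdim(Y)$ for all simple $Y$ (Lemma~\ref{lem:P}). The point is to ask for $\lambda_P=\FPdim$ only on $\CC_{\ad}$. This removes the center, all the accompanying tools listed above, and the separate nondegenerate case.
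\end{itemize}

Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:trace} proves the inequality. Section~\ref{sec:braided} constructs $P$ and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Our general references are \cite{EGNO,DGNO}. All categories are over $\BC$, and associativity constraints are suppressed.

\subsection{Fusion categories}
Let $\CC$ be a fusion category, with set of simple objects $\Irr(\CC)$ up to isomorphism and Grothendieck ring $K_0(\CC)$. The objects $Y\otimes Y^*$, $Y\in\Irr(\CC)$, generate the fusion subcategory $\CC_{\ad}$. A \emph{character} is a unital ring homomorphism $\chi:K_0(\CC)\to\BC$. The spectral radius $\FPdim(Y)$ of the fusion matrix of $Y$ defines a character. Its values are algebraic integers, $\FPdim(Y^*)=\FPdim(Y)$, and by definition $\FPdim(\CC)=\sum_{Y\in\Irr(\CC)}\FPdim(Y)^2$. For any character $\chi$, the number $\chi(Y)$ is an eigenvalue of the fusion matrix of $Y$, so
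\begin{equation}\label{eq:PF}
|\chi(Y)|\leq\FPdim(Y).
\end{equation}
Distinct characters are orthogonal:
\begin{equation}\label{eq:orth}
\sum_{Y\in\Irr(\CC)}\chi(Y^*)\psi(Y)=0\qquad\text{if }\chi\neq\psi.
\end{equation}
Indeed, by Frobenius reciprocity $R=\sum_Y\chi(Y^*)[Y]$ satisfies $[Z]R=\chi(Z)R$ for all $Z$, and we apply $\psi$ to this identity.

Now let $\CC$ be pivotal, not necessarily spherical. For $T\in\End(U\otimes V)$, let $\ptr_V(T)\in\End(U)$ be the partial trace that closes the strand $V$ on the right. Strands may be closed one at a time, and
\[
\ptr_V\bigl((A\otimes\id_V)\,T\,(B\otimes\id_V)\bigr)=A\ptr_V(T)B,\qquad
\ptr_V(\id_W\otimes T)=\id_W\otimes\ptr_V(T).
\]
Closing all strands gives the trace $\tr$, with $\tr(AB)=\tr(BA)$, and the character $d(V)=\tr(\id_V)$. This is the left dimension of \cite{EGNO}. The opposite convention replaces $d(V)$ by $d(V^*)$, which does not affect \eqref{eq:positive}. For simple $Y$ we have $d(Y)\neq0$ \cite[Prop.~4.8.4]{EGNO} and $d(Y^*)=\overline{d(Y)}$ \cite[Prop.~2.9]{ENO05}, so that $\dim(\CC)=\sum_{Y\in\Irr(\CC)}d(Y)d(Y^*)>0$. By semisimplicity,
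\begin{equation}\label{eq:trace}
\tr(T)=\sum_{Y\in\Irr(\CC)}d(Y)\Tr\bigl(T|_{\Hom(Y,V)}\bigr),\qquad T\in\End(V),
\end{equation}
where $\Tr$ is the trace of a linear map.

\subsection{Braided fusion categories}
From now on $\CC$ is pivotal and has a braiding $c$. Put $m_{X,Y}=c_{Y,X}c_{X,Y}$. The M\"uger center $\CC'$ consists of the objects $X$ with $m_{X,Y}=\id$ for all $Y$. For simple $X$, define $\lambda_X$ by
\[
\ptr_Y(m_{X,Y})=\lambda_X(Y)\id_X .
\]
It is additive by naturality. It is also multiplicative, hence a character, as one sees by closing $Z$ and then $Y$ in
$m_{X,Y\otimes Z}=(c_{Y,X}\otimes\id_Z)(\id_Y\otimes m_{X,Z})(c_{X,Y}\otimes\id_Z)$.
Since $\tr(m_{X,Y})=\tr(m_{Y,X})$, we have
\begin{equation}\label{eq:S}
S_{X,Y}:=\tr(m_{X,Y})=d(X)\lambda_X(Y)=d(Y)\lambda_Y(X),\qquad X,Y\in\Irr(\CC).
\end{equation}
Like \cite{LR26,ABCPT26}, we use the standard criterion for a simple object $X$ to be transparent:
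\begin{equation}\label{eq:transparent}
X\in\CC'\iff\lambda_X=d.
\end{equation}
See \cite[Sec.~2]{Mu03} for the spherical case and \cite[Prop.~C.3]{DGNO} for the general case, where it is stated in terms of the normalized entries $S_{X,Y}/(d(X)d(Y))$.

\subsection{Galois conjugation and property F}
The representation $\rho_n^X$ sends the generator $\sigma_i$ to $c_{X,X}$ acting on the factors $i$ and $i+1$. We extend it linearly to the group algebra $\BC B_n$. If $X$ has property F, then $B_n$ acts on each $\Hom(Y,X^{\otimes n})$ through a finite group, and therefore preserves an inner product.

For a field automorphism $\gamma$ of $\BC$, the conjugate $\CC^\gamma$ is the same pivotal braided category with its scalar multiplication twisted by $\gamma$. It has the same fusion rules, M\"uger center, adjoint subcategory and braid images as $\CC$, and its dimensions are $\gamma(d(X))$. The next lemma is well known and follows at once from Deligne's theorem \cite{Del02}. We include the elementary argument, which goes back to \cite{DHR71}, to show that this theorem is not needed.

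\begin{lem}\label{lem:galois}
If \eqref{eq:positive} holds, then $d$ takes integer values on $\CC'\cap\CC_{\ad}$. Consequently \eqref{eq:positive} holds for every $\CC^\gamma$.
\end{lem}
\begin{proof}
The twist $\theta_V=\ptr_V(c_{V,V})$ is a natural automorphism with $\theta_{V\otimes W}=(\theta_V\otimes\theta_W)m_{V,W}$. Let $X\in\CC'\cap\CC_{\ad}$ be simple. The powers of the scalar $\theta_X$ lie among the finitely many twists of simple objects, so $\theta_X$ is a root of unity. By \eqref{eq:positive}, idempotents in $\End(X^{\otimes n})$ have nonnegative trace. The idempotent $(\id-c_{X,X})/2$ has trace $d(X)(d(X)-\theta_X)/2$, so $\theta_X=\pm1$.

Thus the operators $s_i=\theta_X\rho^X_n(\sigma_i)$ define an action of the symmetric group on $X^{\otimes n}$. Its antisymmetrizers satisfy $(n+1)e_{n+1}=e_n-n\,e_ns_ne_n$, where $e_n$ acts on the first $n$ factors. Closing the last strand gives $(n+1)\tr(e_{n+1})=(d(X)-n)\tr(e_n)$. Hence $\binom{d(X)}{n}=\tr(e_n)\geq0$ for all $n$, which forces $d(X)\in\BZ$.
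\end{proof}

\section{Trace estimates and a three-strand inequality}\label{sec:trace}
In this section $X$ is a simple object with property F, and $D=\FPdim(X)$. Our aim is a lower bound for $|d(X)|$. The idea is to compare products of two of the three generators of the pure braid group on three strands. A product of distinct generators closes up to a chain of three rings, whose value is determined by $\lambda_X(X)$. The square of a generator leaves one strand unlinked, and this strand contributes a factor $d(X)$.

For $f\in\BC B_n$ put
\[
t_n(f)=\frac{\tr\rho_n^X(f)}{d(X)}.
\]
As $X$ is simple, closing the last $n-1$ strands of $\rho^X_n(f)$ gives $t_n(f)\id_X$. Let $\|f\|$ be the supremum of the operator norms of $f$ in the finite-dimensional unitary representations of $B_n$. The following bound and its proof by overlapping copies are those of \cite[Prop.~3.6]{LR26} and \cite[Lem.~3.1]{ABCPT26}, where it is stated for unitary elements of the braid algebra.

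\begin{lem}\label{lem:bound}
For $n\geq2$ and $f\in\BC B_n$, we have $|t_n(f)|\leq\|f\|\,D^{n-1}$.
\end{lem}
\begin{proof}
Let $k\geq1$ and $N=k(n-1)+1$. For $0\leq r<k$, let $f_r\in\BC B_N$ be the image of $f$ under the homomorphism $\sigma_i\mapsto\sigma_{i+r(n-1)}$, and put $F=f_0f_1\cdots f_{k-1}$. Only the last factor involves the last $n-1$ strands, and closing them replaces this factor by the scalar $t_n(f)$. By induction, $\tr\rho^X_N(F)=d(X)\,t_n(f)^k$.

Give each $\Hom(Y,X^{\otimes N})$ a $B_N$-invariant inner product. Every $f_r$ acts on it with norm at most $\|f\|$. By \eqref{eq:trace} and \eqref{eq:PF},
\[
|d(X)|\,|t_n(f)|^k\leq\|f\|^k\sum_{Y\in\Irr(\CC)}\FPdim(Y)\dim\Hom(Y,X^{\otimes N})=\|f\|^kD^{k(n-1)+1}.
\]
Since $d(X)\ne0$, the claim follows on taking $k$-th roots and letting $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:inequality}
With $\lambda=\lambda_X(X)$, we have
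\[
|d(X)|\,D\ \geq\ |\lambda|^2-2\sqrt{D^4-|\lambda|^4}.
\]
In particular, if $|\lambda_X(X)|=\FPdim(X)$, then $|d(X)|=\FPdim(X)$.
\end{prop}
\begin{proof}
In $B_3$ put
\[
u=\sigma_1^2,\qquad v=\sigma_2^2,\qquad w=\sigma_1v\sigma_1^{-1}=\sigma_2^{-1}u\sigma_2,
\]
where the last equality follows from the braid relation. Closing the third strand and then the second gives $t_3(uv)=\lambda^2$. The braids $vu$, $uw=\sigma_1(uv)\sigma_1^{-1}$ and $vw=\sigma_2^{-1}(vu)\sigma_2$ are conjugate to $uv$, while $u^2$ does not involve the third strand. Therefore
\[
t_3(vu)=t_3(uw)=t_3(vw)=\lambda^2,\qquad t_3(u^2)=d(X)\mu,
\]
where $\mu=t_2(\sigma_1^4)$. Note that $|\mu|\leq D$ by Lemma~\ref{lem:bound}.

For complex numbers $\alpha,\beta$ with $|\alpha|^2+|\beta|^2=1$, consider
\[
f=\alpha\,v(w+u)+\beta\,u(w-u).
\]
If $\xi$ is a unit vector in a unitary representation of $B_3$, the Cauchy--Schwarz inequality and the parallelogram law give
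\[
\|f\xi\|\leq|\alpha|\,\|w\xi+u\xi\|+|\beta|\,\|w\xi-u\xi\|
\leq\bigl(\|w\xi+u\xi\|^2+\|w\xi-u\xi\|^2\bigr)^{1/2}=2.
\]
So $\|f\|\leq2$, and Lemma~\ref{lem:bound} yields
$\bigl|2\alpha\lambda^2+\beta\bigl(\lambda^2-d(X)\mu\bigr)\bigr|\leq2D^2$.
Maximizing over $(\alpha,\beta)$, we obtain
\[
4|\lambda|^4+\bigl|\lambda^2-d(X)\mu\bigr|^2\leq4D^4.
\]
Hence $|d(X)|D\geq|d(X)\mu|\geq|\lambda|^2-2\sqrt{D^4-|\lambda|^4}$. For $|\lambda|=D$ this reads $|d(X)|\geq D$, and the reverse inequality is \eqref{eq:PF}.
\end{proof}

\begin{rmk}
The last assertion of Proposition~\ref{prop:inequality} is \cite[Lem.~3.2]{ABCPT26}, and for ribbon categories it is contained in \cite[Prop.~3.7]{LR26}. The braid $\sigma_1^2\sigma_2^2$ is also the starting point there. The element $f$ is modeled on the CHSH operator of quantum mechanics, and the estimate $\|f\|\leq2$ is the familiar argument for Tsirelson's bound \cite{Tsi80}.
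\end{rmk}

\section{The adjoint subcategory and the braided case}\label{sec:braided}
We now look for an object to which the last assertion of Proposition~\ref{prop:inequality} applies. When $\CC$ is degenerate, the characters $\lambda_Y$ do not exhaust the characters of $K_0(\CC)$, and $\FPdim$ may be missing from them. But only absolute values matter to us, and these are controlled by the restriction to $\CC_{\ad}$.

\begin{lem}\label{lem:P}
If \eqref{eq:positive} holds, there is $P\in\Irr(\CC)$ such that $\lambda_P=\FPdim$ on $K_0(\CC_{\ad})$. It satisfies $|\lambda_P(Y)|=\FPdim(Y)$ for every $Y\in\Irr(\CC)$.
\end{lem}
\begin{proof}
Consider
\[
\Sigma=\sum_{X\in\Irr(\CC_{\ad})}\ \sum_{Y\in\Irr(\CC)}\FPdim(X)\,d(Y^*)\,S_{X,Y}.
\]
We first sum over $Y$, using $S_{X,Y}=d(X)\lambda_X(Y)$. By \eqref{eq:orth} and \eqref{eq:transparent}, the sum $\sum_Yd(Y^*)\lambda_X(Y)$ equals $\dim(\CC)$ for $X\in\CC'$ and vanishes otherwise; compare \cite[Lem.~2.13]{Mu03}. Thus \eqref{eq:positive} gives
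\[
\Sigma=\dim(\CC)\sum_{X\in\Irr(\CC'\cap\CC_{\ad})}\FPdim(X)\,d(X)>0.
\]
Now sum over $X$ first, using $S_{X,Y}=d(Y)\lambda_Y(X)$. Since $\Sigma\neq0$, some $P\in\Irr(\CC)$ has
\[
\sum_{X\in\Irr(\CC_{\ad})}\FPdim(X)\,\lambda_P(X)\neq0.
\]
By \eqref{eq:orth} for the fusion category $\CC_{\ad}$, the characters $\lambda_P$ and $\FPdim$ agree on $K_0(\CC_{\ad})$.

For $Y\in\Irr(\CC)$ we have $Y\otimes Y^*\in\CC_{\ad}$, so $\lambda_P(Y)\lambda_P(Y^*)=\FPdim(Y)^2$. By \eqref{eq:PF}, neither factor exceeds $\FPdim(Y)$ in absolute value, so both have absolute value $\FPdim(Y)$.
\end{proof}

\begin{rmk}
Condition \eqref{eq:positive} is also necessary for the existence of $P$, because $\lambda_P=d$ on $\CC'$. Our argument therefore does not remove this hypothesis from the theorem.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P$ as in Lemma~\ref{lem:P}. Then $|\lambda_P(P)|=\FPdim(P)$, so $|d(P)|=\FPdim(P)$ by Proposition~\ref{prop:inequality}. For every simple $Y$, \eqref{eq:S} and \eqref{eq:PF} now give
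\[
\FPdim(P)\FPdim(Y)=|d(P)\lambda_P(Y)|=|d(Y)\lambda_Y(P)|\leq|d(Y)|\FPdim(P).
\]
As $|d(Y)|\leq\FPdim(Y)$, we conclude that
\begin{equation}\label{eq:pu}
d(Y)d(Y^*)=|d(Y)|^2=\FPdim(Y)^2.
\end{equation}
By Lemma~\ref{lem:galois}, every conjugate $\CC^\gamma$ satisfies the hypotheses of the theorem. Using \eqref{eq:pu} for $\CC$ and then for $\CC^\gamma$, we find
\[
\gamma\bigl(\FPdim(Y)^2\bigr)=\gamma(d(Y))\,\gamma(d(Y^*))=\FPdim(Y)^2.
\]
So the algebraic integer $\FPdim(Y)^2$ is fixed by all automorphisms of $\BC$, and hence lies in $\BZ$. Summing over $Y$ gives $\FPdim(\CC)\in\BZ$.
\end{proof}

The statement for a single object follows as in \cite[Cor.~1.2]{LR26}.

\begin{Cor}
In a pseudounitary braided fusion category, every simple object $X$ with property F satisfies $\FPdim(X)^2\in\BZ$.
\end{Cor}
\begin{proof}
The category has a pivotal structure with $d=\FPdim$ \cite[Prop.~8.23]{ENO05}, so the fusion subcategory $\langle X\rangle$ generated by $X$ satisfies \eqref{eq:positive}. Each simple $Y\in\langle X\rangle$ is a summand of some $X^{\otimes k}$ with $k\geq1$ \cite[Cor.~4.11.4]{EGNO}. By cabling, $\rho_n^Y(B_n)$ is a subquotient of the finite group $\rho^X_{kn}(B_{kn})$. Hence Theorem~\ref{thm:main} applies to $\langle X\rangle$.
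\end{proof}

\end{document}
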